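\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Mt}{\widetilde{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Nonvanishing of Twists of Very Large Conductor]{Nonvanishing of Quadratic Twists of Very Large Conductor in Level 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Analytic methods show that many level $1$ eigenforms of weight $2k$ have a nonzero central $L$-value after twisting by a quadratic character $\chi_D$, provided that the root number is $+1$ and $|D|$ is small in terms of $k$. We prove a lower bound for the number of such forms which is uniform in $k$ and $D$. It produces $k^{1-o(1)}$ forms whenever $\log|D|\le k^{o(1)}$. We also show that for large $k$ the $m$th Poincar\'e series of weight $k+1/2$ is nonzero for all $m\le\exp(2\sqrt k/5)$. The proofs transfer nonvanishing from small weights to large weights by congruences between half-integral weight forms, using a different prime at each stage.
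\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem about a family of $L$-functions is to show that many of its members are nonzero at the central point. The problem becomes harder as the conductor grows relative to the size of the family. We study it in a range where the family has only polylogarithmically many members in terms of the conductor.

Let $k\ge2$ be an integer, and let $\mathcal B_{2k}$ be the basis of normalized Hecke eigenforms for the cusp forms of weight $2k$ on $\operatorname{SL}_2(\Z)$. It has $k/6+O(1)$ elements. Let $D$ be a fundamental discriminant (we allow $D=1$), with Kronecker character $\chi_D$. For $f\in\mathcal B_{2k}$ the root number of $f\otimes\chi_D$ is the sign of $(-1)^kD$, so we assume that $(-1)^kD>0$ and define
\[
N(k,D):=\#\{f\in\mathcal B_{2k}: L(f\otimes\chi_D,k)\ne0\}.
\]
These central values are governed by Kohnen's plus space $S^+_{k+1/2}$ of level $4$. Write $q=e^{2\pi i\tau}$.

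\begin{theorem*}\cite[Thm.~1]{KZ}
Let $g=\sum c(n)q^n\in S^+_{k+1/2}$ be a Hecke eigenform corresponding to $f\in\mathcal B_{2k}$, and suppose that $(-1)^kD>0$. Then
\begin{equation}\label{eqn:KZ}
\frac{|c(|D|)|^2}{\langle g,g\rangle}=\frac{(k-1)!}{\pi^k}\,|D|^{k-1/2}\,\frac{L(f\otimes\chi_D,k)}{\langle f,f\rangle}.
\end{equation}
\end{theorem*}

Much is known when $D$ is fixed. Following work of Iwaniec and Sarnak \cite{IS} and of Kohnen and Sengupta \cite{KS}, Lau and Tsang \cite{LT} showed that $N(k,D)\gg_D k/(\log k)^2$, and Luo \cite{Luo} obtained a positive proportion for $D=1$. Jin \cite{Jin} recently proved by a $2$-adic argument that every $f$ is counted when $D\in\{1,5,13,29,-3,-11,-19\}$.

When $D$ varies, the analytic arguments run into the off-diagonal terms of the Petersson formula, which are no longer under control once $|D|$ exceeds a fixed power of $k$. To our knowledge, it was not previously known that $N(k,D)\geq 1$ for all large $k$ and all admissible $|D|\le k^A$, with $A$ arbitrary. Our main theorem imposes no relation between the sizes of $k$ and $D$.

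\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ with the following property. Let $k\ge2$, and let $D$ be a fundamental discriminant with $(-1)^kD>0$. Then for every integer $s\ge1$ we have
\begin{equation}\label{eqn:main}
N(k,D)\ge\frac{k^{1-2^{-s}}}{\big(C\log(k|D|)\big)^{2s-1}}-1.
\end{equation}
\end{theorem}

Choosing $s$ appropriately gives the best possible exponent of $k$, in ranges of $D$ that exceed every power of $k$.

\begin{corollary}\label{cor:ranges}
Let $D$ be a fundamental discriminant with $(-1)^kD>0$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a $\delta>0$ such that $N(k,D)\ge k^{1-\varepsilon}$ whenever $k$ is sufficiently large in terms of $\varepsilon$ and $|D|\le\exp(k^\delta)$.
\item For every $A\ge1$ there is a $C_A>0$ such that
\[
N(k,D)\ge k\exp\big(-C_A(\log\log k)^2\big)
\]
whenever $k$ is sufficiently large in terms of $A$ and $|D|\le\exp((\log k)^A)$.
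\end{enumerate}
\end{corollary}

Our second result concerns the old question of which Poincar\'e series vanish identically. Let $P_{k,m,M}$ be the $m$th Poincar\'e series of weight $k+1/2$ on $\Gamma_0(4M)$. If $(-1)^km\equiv0,1\pmod 4$, let $P^+_{k,m}$ be the projection of $P_{k,m,1}$ to $S^+_{k+1/2}$. By \eqref{eqn:KZ}, we have $P^+_{k,|D|}\ne0$ exactly when $N(k,D)\ge1$.

In integral weight, Rankin \cite{Rankin} proved nonvanishing for $m\le k^{2-\varepsilon}$ by estimating sums of Kloosterman sums. His method has been adapted to other settings, for example to Jacobi forms by Das \cite{Das}. All ranges known to us in half-integral weight are polynomial in $k$.

\begin{theorem}\label{thm:poincare}
Suppose that $k$ is sufficiently large and that $1\le m\le\exp(2\sqrt k/5)$. Then $P_{k,m,M}\ne0$ for every $M\ge1$. If in addition $(-1)^km\equiv0,1\pmod4$, then $P^+_{k,m}\ne0$.
\end{theorem}

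Our last result bounds the first weight in which a given twist has a nonzero central value.

\begin{theorem}\label{thm:least}
Let $D$ run through fundamental discriminants with $|D|\to\infty$. There is a cuspidal Hecke eigenform $f$ of level $1$ and weight $2k\le(7+o(1))\log|D|$ such that $L(f\otimes\chi_D,k)\ne0$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} does not give a positive proportion of $\mathcal B_{2k}$, and for fixed $D$ it is weaker than the results quoted above. Theorem~\ref{thm:poincare} leaves open whether there is a weight in which $P^+_{k,m}\ne0$ for every admissible $m$.
\end{remark}

Using an Eisenstein congruence to force a twisted central value to be nonzero is an established idea; see Mazur \cite{Mazur}, Kohnen \cite{Kohnen99}, and Vatsal \cite{Vatsal}. The operators that we use to change the weight modulo a prime are due to Serre \cite{Serre} and Swinnerton-Dyer \cite{SD}. They were applied in half-integral weight by Bruinier and Ono \cite{BO} and by Ahlgren and Boylan \cite{AB}, among others. The new ingredient is a recursion for $N(k,D)$, Proposition~\ref{prop:recursion}. It gathers the nonvanishing in all weights up to about $\sqrt k/\log(k|D|)$ into the single weight $2k$. Its conclusion holds in characteristic zero, so it can be iterated with a fresh prime each time.

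\subsection{Outline of the Paper}
Section~\ref{sec:examples} illustrates the first step of the method. In Section~\ref{sec:background} we collect the facts we need about the plus space and about modular forms modulo $\ell$. In Section~\ref{sec:raising} we raise the weight of a form modulo $\ell$ and prove Theorems~\ref{thm:poincare} and~\ref{thm:least}.

Section~\ref{sec:ranks} treats the rank of the $D$th Shimura lift. We show that the ranks modulo $\ell$ in different small weights add up, and that for most $\ell$ little rank is lost on reduction. In Section~\ref{sec:central} we combine these facts to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:ranges}.

\section{Numerical Illustrations}\label{sec:examples}

Let $\Theta=q\,d/dq$, and let $E_w$ be the level $1$ Eisenstein series of weight $w$ with constant term $1$. Cohen's Eisenstein series of weight $5/2$, normalized in the same way, is
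\[
G_2=\sum_{n\ge0}b(n)q^n=1-10q-70q^4-48q^5-120q^8-250q^9-\cdots\in\Z[[q]].
\]
For fundamental $D>0$ we have $b(D)=120L(-1,\chi_D)$. The functional equation gives $0<|b(D)|\le10D^{3/2}$.

The space $S^+_{21/2}$ is spanned by
\begin{align*}
g&=\tfrac1{60}\Big(\tfrac52\,G_2\,\Theta\big(E_6(4\tau)\big)-6E_6(4\tau)\,\Theta G_2\Big)\\
&=q-56q^4+360q^5-13680q^8+30969q^9+\cdots.
\end{align*}
Since $E_6\equiv1\pmod7$, we have $60g\equiv\Theta G_2\pmod 7$. Hence the eigenform of weight $20$ has a nonzero twisted central value whenever $7\nmid Db(D)$.

A large weight admits such a congruence for many primes at once. Suppose that $k\ge10^4$ is even. By Proposition~\ref{prop:raising} below, $N(k,D)=0$ is possible only if every prime $5\le\ell\le139$ divides $Db(D)$. The product of these primes exceeds $10^{54}$, while $0<|Db(D)|\le10D^{5/2}$. Thus $N(k,D)\ge1$ for every fundamental discriminant $0<D\le10^{21}$.

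\section{Background on Modular Forms}\label{sec:background}

\subsection{The Plus Space and the Shimura Lifts}
We write $M_w$ and $S_w$ for the modular forms and cusp forms of weight $w$ on $\operatorname{SL}_2(\Z)$. Let $\theta=\sum_{n\in\Z}q^{n^2}$, and let $M_{k+1/2}(4)$ and $S_{k+1/2}(4)$ be the modular forms and cusp forms which transform like $\theta^{2k+1}$ under $\Gamma_0(4)$. The subspaces $M^+_{k+1/2}$ and $S^+_{k+1/2}$ consist of the forms supported on exponents $n$ with $(-1)^kn\equiv0,1\pmod4$.

For $k\ge2$, Cohen \cite{Cohen} constructed an Eisenstein series $H_k=\sum H(k,n)q^n$ with rational coefficients and constant term $\zeta(1-2k)$. We have $M^+_{k+1/2}=\C H_k\oplus S^+_{k+1/2}$. If $(-1)^kn=Dt^2$ with $D$ fundamental and $t\geq1$, then
\[
H(k,n)=L(1-k,\chi_D)\sum_{d\mid t}\mu(d)\chi_D(d)d^{k-1}\sigma_{2k-1}(t/d).
\]
The sum is multiplicative in $t$, positive at prime powers, and at most $\zeta(k)\zeta(2k-1)t^{2k-1}$. The functional equation shows that $|L(1-k,\chi_D)|\asymp_k|D|^{k-1/2}$. Therefore
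\begin{equation}\label{eqn:H-size}
0<|H(k,n)|\ll_k n^{k-1/2}\qquad\text{if }n\ge1\text{ and }(-1)^kn\equiv0,1\pmod4.
\end{equation}
Put $G_0=\theta$. For $\nu=2,3,5$, fix a nonzero multiple $G_\nu$ of $H_\nu$ with integer coefficients.

For a fundamental discriminant $D$ with $(-1)^kD>0$, the $D$th Shimura lift of $g=\sum c(n)q^n\in M^+_{k+1/2}$ is
\begin{equation}\label{eqn:lift}
\Sh_{D,k}(g):=\frac{c(0)}2L(1-k,\chi_D)+\sum_{n\ge1}\bigg(\sum_{d\mid n}\chi_D(d)d^{k-1}c\Big(\frac{|D|n^2}{d^2}\Big)\bigg)q^n.
\end{equation}

\begin{theorem}\cite[Prop.~1 and Thm.~1]{Kohnen80}\label{thm:kohnen}
Let $k\ge2$.
\begin{enumerate}
\item The space $M^+_{k+1/2}$ is spanned by the set
\[
\mathcal G_k:=\{G_\nu(\tau)E_4(4\tau)^aE_6(4\tau)^b:\ \nu\in\{0,2,3,5\},\ a,b\geq0,\ \nu+4a+6b=k\}.
\]
\item The lift $\Sh_{D,k}$ maps $M^+_{k+1/2}$ to $M_{2k}$ and $S^+_{k+1/2}$ to $S_{2k}$.
\item The space $S^+_{k+1/2}$ has a basis of Hecke eigenforms $g_f=\sum c_f(n)q^n$, indexed by $f\in\mathcal B_{2k}$, and $\Sh_{D,k}(g_f)=c_f(|D|)f$.
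\end{enumerate}
\end{theorem}

The constant term of $\Sh_{D,k}(H_k)$ is nonzero. Combining this with part (3) and \eqref{eqn:KZ} gives
\begin{equation}\label{eqn:rank}
\dim\Sh_{D,k}\big(S^+_{k+1/2}\big)=N(k,D),\qquad\dim\Sh_{D,k}\big(M^+_{k+1/2}\big)=N(k,D)+1.
\end{equation}

\subsection{Modular Forms Modulo a Prime}
Let $\ell\ge5$ be prime. We call a $q$-series $\ell$-integral if its coefficients lie in $\Z_{(\ell)}$. Let $\Mt_w\subset\F_\ell[[q]]$ be the space of reductions of the $\ell$-integral forms in $M_w$. The filtration $\omega(f)$ of a nonzero $f\in\Mt_w$ is the least $w'\geq0$ with $f\in\Mt_{w'}$.

\begin{theorem}\cite[Thm.~2 and Lemma~5]{SD}, \cite{Serre}\label{thm:SD}
Let $\ell\geq 5$ be prime.
\begin{enumerate}
\item We have $E_{\ell-1}\equiv1\pmod\ell$, and so $\Mt_w\subset\Mt_{w+\ell-1}$.
\item If $\Mt_w\cap\Mt_{w'}\ne\{0\}$, then $w\equiv w'\pmod{\ell-1}$.
\item If $f\in\Mt_w$ is nonzero and $\ell\nmid\omega(f)$, then $\Theta f$ is a nonzero element of $\Mt_{w+\ell+1}$, and $\omega(\Theta f)=\omega(f)+\ell+1$.
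\end{enumerate}
\end{theorem}

We record a standard consequence.

\begin{lemma}\label{lem:constant}
Suppose that $f=\sum a(n)q^n\in M_w$ has rational coefficients, that $a(n)\in\Z_{(\ell)}$ for $n\ge1$, and that $\ell-1\nmid w$. Then $a(0)\in\Z_{(\ell)}$.
\end{lemma}

\begin{proof}
Otherwise $f/a(0)\equiv1\pmod\ell$, so $1\in\Mt_w\cap\Mt_0$. This contradicts Theorem~\ref{thm:SD}(2).
\end{proof}

\section{Raising the Weight}\label{sec:raising}

\subsection{Congruences Between Weights}
Modulo $\ell$, a derivative of any given form occurs in every sufficiently large weight of the right parity.

\begin{proposition}\label{prop:raising}
Let $\ell\ge5$ be prime, let $\kappa\ge2$, and let $g\in M_{\kappa+1/2}(4)$ be $\ell$-integral. Suppose that
\begin{equation}\label{eqn:weights}
k=\kappa+j(\ell+1)+i(\ell-1)\qquad\text{with integers }j\ge1,\ i\ge0.
\end{equation}
Then there is an $\ell$-integral cusp form $g^*\in S_{k+1/2}(4)$ with
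\[
g^*\equiv\Theta^jg\pmod\ell,
\]
and $g^*$ lies in the plus space if $g$ does. A representation \eqref{eqn:weights} exists whenever
\begin{equation}\label{eqn:room}
k\equiv\kappa\pmod2\qquad\text{and}\qquad k-\kappa\ge(\ell^2-1)/2.
\end{equation}
\end{proposition}

\begin{proof}
Put $E(\tau)=E_{\ell-1}(4\tau)$. For $h\in M_{\lambda+1/2}(4)$ consider the Rankin--Cohen bracket
\[
R(h):=(\lambda+\tfrac12)\,h\,\Theta E-(\ell-1)\,E\,\Theta h.
\]
The bracket commutes with the slash operators \cite[\S7]{Cohen}, and its expansion at each cusp has no constant term. Hence $R(h)\in S_{\lambda+\ell+1+1/2}(4)$. We have $E\equiv1$ and $\Theta E\equiv0\pmod\ell$. So if $h$ is $\ell$-integral, then $R(h)$ is $\ell$-integral and $R(h)\equiv\Theta h\pmod\ell$.

We may therefore take $g^*=E^iR^j(g)$. The plus space condition is preserved because $E$ is a power series in $q^4$ and $\ell\pm1$ is even.

Finally, assume \eqref{eqn:room}. Choose $1\le j\le(\ell-1)/2$ with $2j\equiv k-\kappa\pmod{\ell-1}$. Then $k-\kappa-j(\ell+1)$ is a nonnegative multiple of $\ell-1$.
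\end{proof}

\subsection{Poincar\'e Series}
The inner product of a cusp form with the $m$th Poincar\'e series is a nonzero constant times the $m$th coefficient of the form \cite[Ch.~3]{Iwaniec}. Thus $P_{k,m,M}\ne0$ for every $M$ as soon as some form in $S_{k+1/2}(4)$ has nonzero $m$th coefficient. Likewise $P^+_{k,m}\ne0$ if there is such a form in $S^+_{k+1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Let $\kappa\in\{2,3\}$ have the same parity as $k$. Take $g=\theta^{2\kappa+1}$ for the first assertion and $g=G_\kappa$ for the second, and write $g=\sum b(n)q^n$. In both cases $b(m)$ is a nonzero integer and $b(m)\ll m^{5/2}$. For $G_\kappa$ this is \eqref{eqn:H-size}. For $\theta^{2\kappa+1}$ it is the classical estimate for sums of five or seven squares \cite[Ch.~11]{Iwaniec}. Consequently
\[
\log|m\,b(m)|\le\tfrac72\log m+O(1)\le\tfrac75\sqrt k+O(1).
\]
By the prime number theorem,
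\[
\sum_{5\le\ell\le\sqrt{2k-5}}\log\ell=\big(\sqrt2+o(1)\big)\sqrt k.
\]
Since $\sqrt2>7/5$, for large $k$ some prime $\ell$ in this sum does not divide $m\,b(m)$. This prime satisfies \eqref{eqn:room}. The $m$th coefficient of the form $g^*$ from Proposition~\ref{prop:raising} is congruent to $m^jb(m)$ modulo $\ell$, so it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Choose $\kappa\in\{2,3\}$ with $(-1)^\kappa D>0$, and write $G_\kappa=\sum b(n)q^n$. Let $\ell\ge5$ be the least prime not dividing the nonzero integer $D\,b(|D|)$. By \eqref{eqn:H-size} and the prime number theorem, $\ell\le(\frac72+o(1))\log|D|$.

Apply Proposition~\ref{prop:raising} with $j=1$ and $i=0$, so that $k=\kappa+\ell+1$. We obtain a form in $S^+_{k+1/2}$ whose $|D|$th coefficient is nonzero. Hence $c_f(|D|)\ne0$ for some $f\in\mathcal B_{2k}$, and \eqref{eqn:KZ} finishes the proof.
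\end{proof}

\section{Ranks of the Shimura Lifts}\label{sec:ranks}

Throughout this section $D$ is a fundamental discriminant. We call an integer $\kappa$ \emph{admissible} if $\kappa\ge2$ and $(-1)^\kappa D>0$.

For admissible $\kappa$, let $\mathbf A_\kappa$ be the integer matrix with rows indexed by $g\in\mathcal G_\kappa$ and columns by $1\le n\le\kappa$, whose $(g,n)$ entry is the $n$th coefficient of $\Sh_{D,\kappa}(g)$. Let $\rho(\kappa)$ be its rank over $\Q$, and let $\rho_\ell(\kappa)$ be the rank of its reduction modulo $\ell$.

\begin{lemma}\label{lem:rho}
For admissible $\kappa$ we have $\rho(\kappa)=N(\kappa,D)+1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kohnen} and \eqref{eqn:rank}, it is enough to show that $f\in M_{2\kappa}$ is zero if its coefficients of $q,\dots,q^\kappa$ vanish. For such an $f$, the form $f(\tau)-f(2\tau)$ has weight $2\kappa$ on $\Gamma_0(2)$ and vanishes at infinity to order greater than $\kappa/2$. It is zero by the valence formula. This forces $f$ to be constant, and hence zero.
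\end{proof}

\subsection{Adding the Ranks Modulo a Prime}
We first determine the effect of Proposition~\ref{prop:raising} on the Shimura lift.

\begin{lemma}\label{lem:commute}
Let $\kappa$ be admissible, let $\ell>2\kappa+1$ be prime, and let $g\in M^+_{\kappa+1/2}$ be $\ell$-integral. Let $k$, $j$ and $g^*$ be as in Proposition~\ref{prop:raising}. Then $\Sh_{D,\kappa}(g)$ and $\Sh_{D,k}(g^*)$ are $\ell$-integral, and
\[
\Sh_{D,k}(g^*)\equiv|D|^j\,\Theta^{k-\kappa}\Sh_{D,\kappa}(g)\pmod\ell.
\]
\end{lemma}

\begin{proof}
Integrality follows from \eqref{eqn:lift}, together with Lemma~\ref{lem:constant} for the constant term of $\Sh_{D,\kappa}(g)$. Both sides of the congruence have constant term zero.

Write $g=\sum c(n)q^n$. For $n\ge1$, the $n$th coefficient of $\Sh_{D,k}(g^*)$ is congruent to
\[
|D|^j\sum_{d\mid n}\chi_D(d)\,d^{k-1}(n/d)^{2j}\,c\big(|D|n^2/d^2\big).
\]
If $\ell\mid n$, then each term vanishes modulo $\ell$, since $\ell$ divides $d$ or $n/d$. The factor $n^{k-\kappa}$ on the other side vanishes too. If $\ell\nmid n$, we use the congruence $2j\equiv k-\kappa\pmod{\ell-1}$ from \eqref{eqn:weights}. It gives $d^{k-1}(n/d)^{2j}\equiv n^{k-\kappa}d^{\kappa-1}\pmod\ell$, as required.
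\end{proof}

Next we show that the contributions of different weights cannot cancel.

\begin{lemma}\label{lem:independent}
Let $2\le K<k$ be integers, and let $\ell>2K+1$ be prime. Suppose that $f_\kappa\in\Mt_{2\kappa}$ for $2\le\kappa\le K$ and that
\[
\sum_{\kappa=2}^K\Theta^{k-\kappa}f_\kappa=0.
\]
Then $f_\kappa=0$ for every $\kappa$.
\end{lemma}

\begin{proof}
For $\ell\nmid n$, multiply the $n$th coefficient of the given relation by $n^{K+1-k}$. Positive powers of $\Theta$ kill the coefficients with $\ell\mid n$, so we obtain
\begin{equation}\label{eqn:relation}
\sum_{\kappa=2}^K\Theta^{K+1-\kappa}f_\kappa=0.
\end{equation}
Suppose that $f_\kappa\ne0$. Since $0<2\kappa<\ell-1$, Theorem~\ref{thm:SD}(2) gives $\omega(f_\kappa)=2\kappa$. For $0\le t\le K-\kappa$ we have
\[
2\kappa+t(\ell+1)\equiv2\kappa+t\not\equiv0\pmod\ell,
\]
because $0<2\kappa+t\le2K<\ell$. Repeated use of Theorem~\ref{thm:SD}(3) shows that $\Theta^{K+1-\kappa}f_\kappa$ is nonzero and has filtration
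\[
w_\kappa:=2\kappa+(K+1-\kappa)(\ell+1)=(K+1)(\ell+1)-\kappa(\ell-1).
\]
Let $\kappa_0$ be the least index with $f_{\kappa_0}\ne0$, if there is one. By Theorem~\ref{thm:SD}(1), all the other terms of \eqref{eqn:relation} lie in $\Mt_{w_{\kappa_0}-(\ell-1)}$. The term of index $\kappa_0$ does not lie in this space, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:adding}
Let $k$ be admissible and let $K\ge2$ be an integer. Let $\ell\nmid D$ be a prime with $\ell>2K+1$ and $k-K\ge(\ell^2-1)/2$. Then
\[
N(k,D)\ge\sum_{\substack{\kappa\le K\\ \kappa\text{ admissible}}}\rho_\ell(\kappa).
\]
\end{proposition}

\begin{proof}
For each admissible $\kappa\le K$, choose $\rho_\ell(\kappa)$ forms $g_{\kappa,u}\in\mathcal G_\kappa$ whose rows in $\mathbf A_\kappa$ are linearly independent modulo $\ell$. Condition \eqref{eqn:room} holds, so we may fix a representation \eqref{eqn:weights} with $j=j_\kappa$. Proposition~\ref{prop:raising} then provides forms $g^*_{\kappa,u}\in S^+_{k+1/2}$.

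By Lemma~\ref{lem:commute}, each $\Sh_{D,\kappa}(g_{\kappa,u})$ has a reduction $f_{\kappa,u}\in\Mt_{2\kappa}$. For fixed $\kappa$ these reductions are linearly independent, by the choice of the $g_{\kappa,u}$. The same lemma shows that the reduction of $\Sh_{D,k}(g^*_{\kappa,u})$ is
\[
|D|^{j_\kappa}\,\Theta^{k-\kappa}f_{\kappa,u}.
\]
Since $\ell\nmid D$, Lemma~\ref{lem:independent} shows that these series, taken over all pairs $(\kappa,u)$, are linearly independent over $\F_\ell$. Hence the $\ell$-integral forms $\Sh_{D,k}(g^*_{\kappa,u})$ are linearly independent over $\Q$, and therefore over $\C$. Now apply \eqref{eqn:rank}.
\end{proof}

\subsection{The Loss of Rank on Reduction}
At any one prime we have no lower bound for $\rho_\ell(\kappa)$. However, the total loss over all primes is controlled by the size of a determinant, and this depends only logarithmically on $D$.

\begin{proposition}\label{prop:loss}
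There is an absolute constant $C_1\geq1$ such that for every admissible $\kappa$ we have
\[
\sum_{\ell\text{ prime}}\big(\rho(\kappa)-\rho_\ell(\kappa)\big)\log\ell\le C_1\,\rho(\kappa)\,\kappa\log(\kappa|D|).
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:H-size}, there is an absolute constant $B\ge1$ such that the $n$th coefficient of each of
\[
G_0,\quad G_2,\quad G_3,\quad G_5,\quad E_4(4\tau),\quad E_6(4\tau)
\]
is at most $B(n+1)^5$ in absolute value. An element of $\mathcal G_\kappa$ is a product of $t\le\kappa$ of these series, and there are at most $(n+1)^t$ ways to write $n$ as an ordered sum of $t$ nonnegative integers. So its $n$th coefficient has absolute value at most $(B(n+1)^6)^\kappa$. By \eqref{eqn:lift}, the entries of $\mathbf A_\kappa$ have absolute value at most
\[
\kappa^\kappa\big(B(|D|\kappa^2+1)^6\big)^\kappa\le(\kappa|D|)^{C_0\kappa}.
\]
Here $C_0$ is absolute, because $\kappa|D|\ge2$.

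Write $\rho=\rho(\kappa)$, and note that $1\leq\rho\le\kappa$. Choose a $\rho\times\rho$ submatrix of $\mathbf A_\kappa$ with determinant $\Delta\ne0$. Then
\[
|\Delta|\le\rho!\,(\kappa|D|)^{C_0\kappa\rho}\le(\kappa|D|)^{(C_0+1)\kappa\rho}.
\]
Modulo $\ell$ this submatrix has rank at most $\rho_\ell(\kappa)$, so $\ell$ divides at least $\rho-\rho_\ell(\kappa)$ of its invariant factors. Thus $\prod_\ell\ell^{\,\rho-\rho_\ell(\kappa)}$ divides $\Delta$. Taking logarithms proves the proposition.
\end{proof}

\section{Central Values}\label{sec:central}

\subsection{The Recursion}
We now choose the prime in Proposition~\ref{prop:adding} by averaging.

\begin{proposition}\label{prop:recursion}
There is an absolute constant $0<c\le1/10$ with the following property. Let $k\ge2$, let $D$ be a fundamental discriminant with $(-1)^kD>0$, and put $K=\lfloor c\sqrt k/\log(k|D|)\rfloor$. Then
\begin{equation}\label{eqn:recursion}
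N(k,D)\ge\frac12\sum_{\substack{2\le\kappa\le K\\ \kappa\equiv k\ (\mathrm{mod}\ 2)}}\big(N(\kappa,D)+1\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $K\ge2$, since otherwise the sum is empty. Then $\log(k|D|)\le c\sqrt k/2$. In particular, by taking $c$ small we may assume that $k$ exceeds any given absolute constant.

Let $\mathcal P$ be the set of primes $\sqrt k/2<\ell\le\sqrt k$ which do not divide $D$. By the prime number theorem,
\begin{equation}\label{eqn:mass}
\sum_{\ell\in\mathcal P}\log\ell\ge\frac{\sqrt k}3-\log|D|\ge\frac{\sqrt k}4.
\end{equation}
Every $\ell\in\mathcal P$ satisfies the hypotheses of Proposition~\ref{prop:adding}, because
\[
2K+1\le3c\sqrt k<\ell\qquad\text{and}\qquad k-K\ge k/2>(\ell^2-1)/2.
\]

In the rest of the proof $\kappa$ runs over the admissible integers up to $K$. By Lemma~\ref{lem:rho}, the sum in \eqref{eqn:recursion} equals $T:=\sum_\kappa\rho(\kappa)$. Proposition~\ref{prop:loss}, whose summands are nonnegative, gives
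\[
\sum_{\ell\in\mathcal P}\log\ell\sum_\kappa\big(\rho(\kappa)-\rho_\ell(\kappa)\big)\le C_1TK\log(k|D|)\le C_1c\,T\sqrt k.
\]
Comparing this with \eqref{eqn:mass}, we find a prime $\ell\in\mathcal P$ with
\[
T-\sum_\kappa\rho_\ell(\kappa)\le4C_1c\,T.
\]
If $c\le1/(8C_1)$, then $\sum_\kappa\rho_\ell(\kappa)\ge T/2$. Proposition~\ref{prop:adding} now yields \eqref{eqn:recursion}.
\end{proof}

The terms $+1$ in \eqref{eqn:recursion} come from the Eisenstein series. They allow the recursion to start without any information about cusp forms.

\subsection{Iterating the Recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and $D$. Let $c$ be as in Proposition~\ref{prop:recursion}, and put
\[
C=16/c,\qquad\Lambda=C\log(k|D|)\ge1.
\]
We claim that for every integer $s\ge0$ and every admissible $\lambda\le k$ we have
\begin{equation}\label{eqn:claim}
N(\lambda,D)+1\ge(\lambda\Lambda^2)^{1-2^{-s}}\Lambda^{-2s}.
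\end{equation}
For $s=0$ the right side is $1$, so the claim holds.

Assume \eqref{eqn:claim} for some $s$ and all admissible $\lambda\le k$. Put $\alpha=1-2^{-s}$, so that $0\le\alpha\le s$. The bound to be proved for $s+1$ is
\begin{equation}\label{eqn:next}
N(\lambda,D)+1\ge(\sqrt\lambda\,\Lambda)^{1+\alpha}\Lambda^{-2s-2}.
\end{equation}
If $\sqrt\lambda\le\Lambda$, then the right side is at most $\Lambda^{2\alpha-2s}\le1$, and there is nothing to prove.

Suppose instead that $\sqrt\lambda>\Lambda$, and set $x=16\sqrt\lambda/\Lambda$. Then
\[
16<x\le\frac{c\sqrt\lambda}{\log(\lambda|D|)}\le k.
\]
The interval $[x/2,x]$ contains at least $x/8$ admissible integers $\kappa$, and each of them satisfies $\kappa\Lambda^2\ge\sqrt\lambda\,\Lambda$. We apply Proposition~\ref{prop:recursion} to $\lambda$, keep only these $\kappa$, and use the inductive hypothesis for each of them. This gives
\[
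N(\lambda,D)\ge\frac x{16}\,(\sqrt\lambda\,\Lambda)^\alpha\Lambda^{-2s}=(\sqrt\lambda\,\Lambda)^{1+\alpha}\Lambda^{-2s-2}.
\]
Thus \eqref{eqn:next} holds, and the claim follows by induction.

Take $\lambda=k$ in \eqref{eqn:claim}. For $s\ge1$ we have $2(1-2^{-s})\ge1$, so
\[
N(k,D)+1\ge k^{1-2^{-s}}\Lambda^{1-2s}.
\]
This is \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ranges}]
For (1) we may assume that $\varepsilon<1$. Choose $s\geq1$ with $2^{-s}\le\varepsilon/4$, and let $\delta=\varepsilon/(8s)$. If $|D|\le\exp(k^\delta)$, then $\log(k|D|)\ll_\varepsilon k^\delta$. So \eqref{eqn:main} gives $N(k,D)+1\gg_\varepsilon k^{1-\varepsilon/2}$, which suffices for large $k$.

For (2), take $s=\lceil\log_2(\log k)\rceil$. Then $k^{2^{-s}}\le e$. If $|D|\le\exp((\log k)^A)$, we also have
\[
(2s-1)\log\big(C\log(k|D|)\big)\ll_A(\log\log k)^2.
\]
The assertion again follows from \eqref{eqn:main}.
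\end{proof}

\end{document}
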